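\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{princ}[thm]{Principle}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\def\N{{\mathbb N}}
\def\eps{\varepsilon}
\def\RCA{\textup{\textsf{RCA}}}
\def\WKL{\textup{\textsf{WKL}}}
\def\ACA{\textup{\textsf{ACA}}}
\def\ATR{\textup{\textsf{ATR}}}
\def\FIVE{\Pi^1_1\text{-}\textup{\textsf{CA}}_0}
\def\ESC{\textup{\textsf{ESC}}}
\def\OMT{\textup{\textsf{OMT}}}
\def\CGT{\textup{\textsf{CGT}}}
\def\AMT{\textup{\textsf{AMT}}}
\def\SADS{\textup{\textsf{SADS}}}
\def\RT{\textup{\textsf{RT}}}
\def\PG{\Pi^0_1\textup{\textsf{G}}}
\def\IS{\textup{\textsf{I}}\Sigma^0_2}
\def\BS{\textup{\textsf{B}}\Sigma^0_2}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
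\title[The open mapping theorem outside the Big Five]{The open mapping theorem and approximation theorems outside the Big Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reverse Mathematics classifies theorems by the axioms needed to prove them, and most theorems of classical analysis match one of five systems, the \emph{Big Five}. Sanders has shown that approximation theorems for discontinuous functions can leave this classification, some of them for a third-order Baire category theorem. We show that Baire category leads outside the Big Five already for bounded linear operators and continuous functions. Our main result determines the strength of Banach's \emph{open mapping theorem}, a problem going back to Brown and Simpson (1993). Over the base theory $\RCA_0$, this theorem is equivalent to an \emph{escape principle}, which says that no $\Delta^0_2$-function dominates all functions. The same holds for its restriction to Hilbert space, for Shapiro's lethargy theorem, and for a theorem on the slow convergence of Bernstein polynomials. Hence the open mapping theorem is not provable from weak K\"onig's lemma and does not imply it. Given $\Sigma^0_2$-induction, it is equivalent to the atomic model theorem. Finally, the closed graph theorem is strictly weaker: it holds in the model of computable sets, where the open mapping theorem fails.
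\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Aim and motivation}
Reverse Mathematics (RM) asks which set existence axioms are needed to prove a given theorem of ordinary mathematics. The answer usually takes the form of an equivalence over a weak base theory, and usually involves one of the systems $\RCA_0$, $\WKL_0$, $\ACA_0$, $\ATR_0$, and $\FIVE$. Montalb\'an singles out this \emph{Big Five phenomenon} as a central problem of the subject (\cite{Mon}). Most known exceptions come from combinatorics, model theory, and measure theory, while the basic theory of continuous functions and Banach spaces supplies many confirming instances. For example, the Weierstrass approximation theorem and the Hahn-Banach theorem are both equivalent to $\WKL_0$ (\cite[IV.2 and IV.9]{Sim}).

\smallskip

Sanders investigates the limits of this phenomenon in \cite{San}, using the \emph{Bernstein polynomials}
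\[\textstyle
B_nf(x):=\sum_{k=0}^n f(k/n)\binom nk x^k(1-x)^{n-k}.
\]
In higher-order RM, he shows that some approximation theorems for discontinuous functions are equivalent to $\WKL_0$, while close relatives are equivalent to principles outside the Big Five, among them a third-order Baire category theorem (see also \cite{SanBCT}). He attributes the difference to whether the functions at hand are determined by countably many of their values, and calls such functions \emph{second-order-ish}.

\smallskip

In this paper, we show that Baire category also leads outside the Big Five for continuous functions and bounded linear operators, which are as second-order-ish as one could wish. Our central example is one of the basic theorems of functional analysis.

\begin{princ}[$\OMT$]
If a bounded linear operator between separable Banach spaces is surjective, then the image of the unit ball contains a ball around $0$.
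\end{princ}

The uniform boundedness theorem is provable in $\RCA_0$ (\cite[II.10.8]{Sim}). For the open mapping and closed graph theorems, Brown and Simpson needed a stronger form of the Baire category theorem, which they obtained in a system $\RCA_0^+$ with generic sets (\cite{BS}; see also \cite{MS} and the problem list \cite{FS}). To the best of our knowledge, it has remained open whether $\RCA_0$ or $\WKL_0$ proves $\OMT$. We settle this question and identify the exact strength of $\OMT$, namely the escape principle $\ESC$ of Section \ref{princs}.
\begin{itemize}
\item Over $\RCA_0$, $\OMT$ is equivalent to $\ESC$, even when restricted to the Hilbert space $\ell^2$ (Theorem \ref{main}).
\item Over $\RCA_0$, $\ESC$ is also equivalent to Shapiro's lethargy theorem, and to the statement that no equicontinuous family is the worst case for Bernstein approximation (Theorem \ref{approx}).
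\item These theorems are independent of $\WKL_0$ and do not imply it. They follow from the atomic model theorem, hence from Ramsey's theorem for pairs, and are equivalent to the former given $\Sigma^0_2$-induction (Corollary \ref{place}).
\item The closed graph theorem does not imply $\OMT$, even over $\WKL_0$, although the two are interchangeable in textbooks (Theorem \ref{cgt}).
\end{itemize}
We do not determine the exact strength of the closed graph theorem. In particular, we leave open whether $\RCA_0$ proves it.

\smallskip

As to related work, the escape property was introduced into computable model theory by Csima, Hirschfeldt, Knight, and Soare (\cite{CHKS}). Its connection to the atomic model theorem and to genericity is due to them, to Hirschfeldt, Shore, and Slaman (\cite{HSS}), and to Conidis (\cite{Con}). What is new here is the connection to functional analysis. In the Weihrauch lattice, the open mapping and closed graph theorems have the same degree (\cite{BG}). That setting assumes surjectivity onto \emph{all} points, whereas in RM the hypothesis only concerns the points of the model, and our results depend on this difference. Other second-order versions of the Baire category theorem were recently studied in \cite{FPU, GR}.

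\smallskip

Finally, the necessary definitions are in Section \ref{prelim} and the equivalences are proved in Section \ref{equi}. In Section \ref{outside}, we compare $\OMT$ with other principles.

\subsection{Preliminaries and definitions}\label{prelim}

\subsubsection{Reverse Mathematics}
We work in second-order arithmetic and refer to \cite{Sim} for background. Formulas may always contain parameters. We use the following features of $\RCA_0$ without comment.
\begin{itemize}
\item The least number principle holds for $\Sigma^0_1$- and $\Pi^0_1$-formulas, and both classes are closed under bounded quantifiers.
\item A bounded $\Sigma^0_1$-definable collection of numbers exists as a finite set, and an unbounded one has a one-to-one enumeration.
\item If finitely many $\Sigma^0_1$-statements are given by one formula, there is a stage by which all the true ones have been verified.
\end{itemize}
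As usual, $\IS$ and $\BS$ denote induction and bounding for $\Sigma^0_2$-formulas.

\subsubsection{Some definitions}
First of all, Banach spaces are real and separable, and are coded as in \cite[II.10]{Sim}. Thus, a space is the completion of a countable vector space over $\mathbb Q$, whose elements we call \emph{rational points}, and a \emph{point} is a Cauchy sequence of rational points with rate $2^{-n}$. A bounded linear operator is given by its values at rational points and has a norm bound. It is \emph{compact} if for each $\eps>0$, the image of the unit ball lies within $\eps$ of some finite sequence of points.

\smallskip

Secondly, $\ell^2$ has the standard basis $(e_i)_{i\in\N}$, and $C[0,1]$ is the completion of the rational polynomials under the supremum norm. The points of $C[0,1]$ correspond to continuous functions with a modulus of uniform continuity (\cite[IV.2]{Sim}).

\smallskip

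Thirdly, closed sets are \emph{separably closed} as in \cite{BS}: a set $C$ is given by a sequence $(c_i)_{i\in\N}$, its \emph{listed points}, and consists of the limits of listed points. The distance $d(y,C)$ need not exist as a real. We read $d(y,C)<r$ as the $\Sigma^0_1$-formula $(\exists i)(\|y-c_i\|<r)$, and $d(y,C)\geq r$ as its negation.

\begin{defi}\rm
A \emph{disc} is a separably closed set whose listed points are all finite sums $\sum_i\lambda_iu_i$, with $\lambda_i\in\mathbb Q$ and $\sum_i|\lambda_i|\leq 1$, formed from a given sequence $(u_i)_{i\in\N}$. A \emph{closed subspace} is defined in the same way, without the bound on $\sum_i|\lambda_i|$.
\end{defi}
Every closed subspace is a disc. Below, `contains a ball' always refers to a ball of positive radius around $0$.

\subsubsection{Some principles}\label{princs}
Our equivalences involve the following principle.

\begin{princ}[$\ESC$]
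Let $\psi$ be $\Pi^0_1$ with $(\forall k)(\exists m)\psi(k,m)$. There is $f:\N\to\N$ such that $(\exists m\leq f(k))\psi(k,m)$ for infinitely many $k$.
\end{princ}

In terms of computability, $\ESC$ says that every $\Delta^0_2$-function fails to dominate some function. With `all' in place of `infinitely many', it becomes a bounded numerical choice principle, like those studied for $\Pi^1_1$-formulas in \cite{ST}. Clearly, $\ACA_0$ proves $\ESC$. We also need two principles from \cite{HSS}.

\begin{princ}[$\PG$]
For any uniformly $\Pi^0_1$ sequence $(D_i)_{i\in\N}$ of dense sets of binary strings, some $G\in 2^{\N}$ has an initial segment in each $D_i$.
\end{princ}

\begin{princ}[$\AMT$]
Every complete atomic theory has an atomic model.
\end{princ}

The principle $\PG$ is a form of the Baire category theorem for separably closed sets from \cite{BS}.

\section{Equivalences involving the escape principle}\label{equi}

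\subsection{On the escape principle}
In this section, we derive one consequence of $\ESC$ and one of its negation.

\smallskip

First of all, $\ESC$ provides exact witnesses, even if witnesses only exist infinitely often. This will allow us to apply it a second time, at the unknown places where a first application was successful.

\begin{lem}[$\RCA_0+\ESC$]\label{guess}
Let $\psi$ be $\Pi^0_1$ and suppose $(\exists m)\psi(k,m)$ for infinitely many $k$. There is $f:\N\to\N$ such that $\psi(k,f(k))$ for infinitely many $k$.
\end{lem}
\begin{proof}
Write $\psi(k,m)$ as $(\forall s)\theta(k,m,s)$ with $\theta$ bounded. Say that $m$ is \emph{refuted for $k$ by stage $t$} if $\theta(k,m,s)$ fails for some $s\leq t$. Let $\chi(n,t)$ be the $\Pi^0_1$-formula stating that there are $k\in[n,t]$ and $m\leq t$ such that $\psi(k,m)$ holds and every $m'<m$ is refuted for $k$ by stage $t$. Given $n$, take $k\geq n$ that has a witness and let $m$ be its least witness. Then $\chi(n,t)$ holds for large enough $t$.

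By $\ESC$, there is $F$ with $(\exists t\leq F(n))\chi(n,t)$ for infinitely many $n$. We may assume that $F$ is non-decreasing. Let $f(k)$ be the least $m\leq F(k)$ not refuted for $k$ by stage $F(k)$, or $0$ if there is none. If $t\leq F(n)$ and $k,m$ witness $\chi(n,t)$, then $k\geq n$ and $t\leq F(k)$. Hence $f(k)=m$ and $\psi(k,f(k))$.
\end{proof}

Secondly, a failure of $\ESC$ yields a monotone dominating function that can be approximated from below. In computability theory, such functions are familiar from Martin's dense simple sets (\cite{Mar}).

\begin{defi}\rm
A \emph{dominant} is a $\Sigma^0_1$-formula in $i$ and $j$, written `$i<g(j)$', with the following properties.
\begin{enumerate}
\item[(D1)] We have $i<g(j)$ whenever $i<j$. If $i<g(j)$, $i'\leq i$, and $j\leq j'$, then $i'<g(j')$.
\item[(D2)] For each $j$, the formula $i<g(j)$ fails for some $i$.
\item[(D3)] For each $f:\N\to\N$, we have $f(j)<g(j)$ for all large enough $j$.
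\end{enumerate}
\end{defi}
We write $g(j)$ for the least $i$ as in (D2). Each value $g(j)$ exists, but $g$ is only a definable function.

\begin{lem}[$\RCA_0$]\label{dom}
If $\ESC$ fails, there is a dominant.
\end{lem}
\begin{proof}
Let $\psi$ be a counterexample to $\ESC$ and let `$i<g(j)$' be the $\Sigma^0_1$-formula
\[
(\forall k\in[j,i])(\forall m\leq i)\neg\psi(k,m).
\]
Then (D1) is immediate. For (D2), choose $m$ with $\psi(j,m)$ and take $i=\max(j,m)$. For (D3), we may assume that $f$ is non-decreasing. By the choice of $\psi$, there is $j_0$ with $(\forall m\leq f(k))\neg\psi(k,m)$ for all $k\geq j_0$. As $f(j)\leq f(k)$ for $k\geq j$, we obtain $f(j)<g(j)$ for all $j\geq j_0$.
\end{proof}

\subsection{The open mapping theorem}
In this section, we establish our main result. We first record the usual method of successive approximation.

\begin{lem}[$\RCA_0$]\label{succ}
Let $(c_i)_{i\in\N}$ be points of a Banach space and let $\delta>0$. Suppose that each $y$ with $\|y\|<\delta$ satisfies $\|y-c_i\|<\delta/2$ for some $i$. Then each such $y$ equals $\sum_n2^{-n}c_{i_n}$ for some sequence $(i_n)_{n\in\N}$.
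\end{lem}
\begin{proof}
Consider the $\Sigma^0_1$-condition $\|y-\sum_{n<l}2^{-n}c_{i_n}\|<2^{-l}\delta$ on finite sequences $(i_0,\dots,i_{l-1})$. The empty sequence satisfies it. Any sequence satisfying it has a one-step extension that does too, by the hypothesis applied to $2^l$ times the remainder. Searching for such extensions defines $(i_n)_{n\in\N}$, which is total by $\Sigma^0_1$-induction.
\end{proof}

Next, we prove a Baire category theorem for discs. The choice of signs in the proof is a classical gliding hump device, used for instance in \cite{Sok}. It replaces the priority argument needed for general closed sets, which is why no extra induction is required.

\begin{thm}[$\RCA_0+\ESC$]\label{key}
Let $(C_k)_{k\in\N}$ be discs in a Banach space, none of which contains a ball. There is a point $y$ with $d(y,C_k)\geq 8^{-k}/6$ for infinitely many $k$.
\end{thm}
\begin{proof}
Put $\delta_k:=8^{-k}$. First of all, for each $k$ there is a rational point $u$ with
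\begin{equation}\label{far}
\|u\|<\delta_k\quad\text{and}\quad d(u,C_k)\geq\delta_k/3.
\end{equation}
Suppose not. Any point $z$ with $\|z\|<\delta_k$ lies within $\delta_k/6$ of a rational point of norm below $\delta_k$, and therefore satisfies $d(z,C_k)<\delta_k/2$. By Lemma \ref{succ}, we have $z/2=\sum_n2^{-n-1}c_{i_n}$ for listed points $c_{i_n}$ of $C_k$. The partial sums are again listed points, so $z/2\in C_k$. Thus $C_k$ contains a ball, a contradiction.

\smallskip

Secondly, enumerate the rational points of norm below $\delta_k$, uniformly in $k$. The second part of \eqref{far} is a $\Pi^0_1$-condition on the index of $u$ in this enumeration. Lemma \ref{guess} therefore provides rational points $(u_k)_{k\in\N}$ with $\|u_k\|<\delta_k$ for all $k$, and $d(u_k,C_k)\geq\delta_k/3$ for infinitely many $k$. Call $k$ \emph{correct} if the latter inequality holds. For correct $k$ and any point $w$, we have
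\begin{equation}\label{sign}
d(w+u_k,C_k)\geq\delta_k/3\quad\text{or}\quad d(w-u_k,C_k)\geq\delta_k/3.
\end{equation}
Indeed, if listed points $c$ and $c'$ witness the failure of both, then the listed point $(c-c')/2$ is at distance less than $\delta_k/3$ from $u_k$.

\smallskip

Thirdly, for $\rho\in\{-1,1\}^k$ put $w_\rho:=\sum_{l<k}\rho_lu_l$. Let $\psi(k,m)$ be the $\Pi^0_1$-formula stating that $m$ codes a map $\{-1,1\}^k\to\{-1,1\}$ such that
\[
(\forall\rho\in\{-1,1\}^k)\big[\,d(w_\rho+m(\rho)u_k,C_k)\geq\delta_k/3\,\big].
\]
For correct $k$, such $m$ exists by \eqref{sign} and bounded $\Sigma^0_1$-comprehension. Applying Lemma \ref{guess} again, we obtain $(m_k)_{k\in\N}$ with $\psi(k,m_k)$ for infinitely many $k$. We may assume that every $m_k$ codes a map of the right kind.

\smallskip

Finally, define $\rho_k:=m_k(\rho_0,\dots,\rho_{k-1})$ by recursion and put $y:=\sum_k\rho_ku_k$. The terms with index above $k$ contribute at most $\sum_{l>k}\delta_l=\delta_k/7$. Whenever $\psi(k,m_k)$ holds, we therefore have $d(y,C_k)\geq\delta_k/3-\delta_k/7>\delta_k/6$.
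\end{proof}

We can now classify the open mapping theorem.

\begin{thm}[$\RCA_0$]\label{main}
The following are equivalent.
\begin{enumerate}
\item The escape principle $\ESC$.\label{ma}
\item \textup{(Baire)} If discs $(C_k)_{k\in\N}$ cover a Banach space and $C_k\subseteq C_l$ for all $k\leq l$, then some $C_k$ contains a ball.\label{mb}
\item \textup{(Banach)} The open mapping theorem $\OMT$.\label{mc}
\item The open mapping theorem for operators from $\ell^2$ to $\ell^2$.\label{md}
\item No compact operator maps $\ell^2$ onto $\ell^2$.\label{me}
\end{enumerate}
\end{thm}
\begin{proof}
First of all, \eqref{ma}$\to$\eqref{mb} follows from Theorem \ref{key}, since a point outside infinitely many $C_k$ is outside all of them.

\smallskip

Secondly, for \eqref{mb}$\to$\eqref{mc}, let $A:X\to Y$ be surjective. Let $C_k$ be the disc generated by the points $Ax$ with $x$ rational and $\|x\|<k+1$. Every listed point of $C_k$ is of this form. These discs increase and cover $Y$, so some $C_k$ contains a ball, say of radius $\delta$. By Lemma \ref{succ}, any $y$ with $\|y\|<\delta$ equals $\sum_n2^{-n}Ax_n$ for a sequence with $\|x_n\|<k+1$. Then $x:=\sum_n2^{-n}x_n$ satisfies $Ax=y$ and $\|x\|\leq 2k+2$, and $\OMT$ follows by scaling.

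\smallskip

Thirdly, \eqref{mc}$\to$\eqref{md} is trivial. For \eqref{md}$\to$\eqref{me}, the image of the unit ball under a surjective operator on $\ell^2$ contains all $re_i$, for some $r>0$. These points have mutual distances above $r$. By the finite pigeonhole principle, they do not all lie within $r/3$ of a finite sequence.

\smallskip

Finally, we prove \eqref{me}$\to$\eqref{ma} by contraposition. Let $g$ be a dominant as provided by Lemma \ref{dom}, and let $(i_t,j_t)_{t\in\N}$ enumerate the pairs $(i,j)$ with $i<g(j)$ without repetitions. Define
\begin{equation}\label{op}
Ae_t:=2^{-j_t}e_{i_t}.
\end{equation}
For a rational point $x=\sum_tx_te_t$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}\textstyle
(Ax)_i^2\leq\big(\sum_{j:\,i<g(j)}4^{-j}\big)\big(\sum_{t:\,i_t=i}x_t^2\big),
\end{equation}
where the first sum can be restricted to the finitely many $j$ that occur in $x$. This sum is at most $4/3$, so \eqref{op} defines an operator on $\ell^2$ of norm at most $2$.

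To see that $A$ is compact, fix $j$. If $i\geq g(j)$, then by (D1) only exponents above $j$ occur in the first sum in \eqref{cs}, which is then at most $4^{-j}$. Hence, for $\|x\|\leq1$, the point $Ax$ lies within $2^{-j}$ of the ball of radius $2$ in the span of the finitely many $e_i$ with $i<g(j)$. This ball has a finite $2^{-j}$-net.

To see that $A$ is surjective, fix $y=\sum_iy_ie_i$ in $\ell^2$. The Cauchy sequence representing $y$ yields a strictly increasing sequence $(n_j)_{j\in\N}$ with $\sum_{i\geq n_j}y_i^2\leq16^{-j}$. By (D3), there is $j_0$ such that $n_{j+1}<g(j)$ for all $j\geq j_0$. Put
\[
j(i):=\begin{cases}
i+1&\text{if }i<n_{j_0},\\
j&\text{if }n_j\leq i<n_{j+1}\text{ and }j\geq j_0.
\end{cases}
\]
In both cases $i<g(j(i))$, so we can search for the unique $t(i)$ at which $(i,j(i))$ is enumerated. Now consider
\[\textstyle
x:=\sum_i2^{j(i)}y_i\,e_{t(i)}.
\]
For $j\geq j_0$, the terms with $n_j\leq i<n_{j+1}$ form a vector of norm at most $2^j4^{-j}=2^{-j}$. The series thus converges at an explicit rate, and $x$ is a point of $\ell^2$. By \eqref{op}, we have $Ax=y$, so item \eqref{me} fails.
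\end{proof}

\subsection{Approximation theorems}
In this section, we obtain equivalences for $\ESC$ from approximation theory. They concern \emph{lethargy}, the phenomenon that approximation may be arbitrarily slow, which goes back to Bernstein (\cite{Ber}) and Shapiro (\cite{Sha}).

\smallskip

First of all, suppose $|f|\leq L$ and $|f(x)-f(x')|\leq\eta$ whenever $|x-x'|\leq\delta$. Then Bernstein's classical estimate reads
\begin{equation}\label{bern}\textstyle
\|B_nf-f\|\leq\eta+\frac{L}{2n\delta^2}.
\end{equation}
The computation goes through in $\RCA_0$; see the proof of \cite[Theorem 2.1]{San}. For $n\geq1$, let $h_n$ be the tent function that is supported on $[0,\frac1n]$ and takes its maximum $1$ at $\frac1{2n}$. It vanishes at all points $k/n$, so $B_nh_n=0$.

\smallskip

Secondly, we have the following theorem. Here, $d(y,Y_n)=O(\eps_n)$ abbreviates $(\exists L)(\forall n)(d(y,Y_n)<L\eps_n)$. Equicontinuity is meant in the uniform epsilon-delta sense, without a given modulus.

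\begin{thm}[$\RCA_0$]\label{approx}
The following are equivalent.
\begin{enumerate}
\item The escape principle $\ESC$.\label{aa}
\item \textup{(Shapiro)} Let $(Y_n)_{n\in\N}$ be proper closed subspaces of a Banach space and let $(\eps_n)_{n\in\N}$ be positive reals converging to $0$. Then $d(y,Y_n)=O(\eps_n)$ fails for some $y$.\label{ab}
\item The previous item for $C[0,1]$ and $\eps_n=2^{-n}$, where each $Y_n$ is spanned by a sequence of polynomials of bounded degree.\label{ac}
\item For any bounded equicontinuous sequence $(f_i)_{i\in\N}$ in $C[0,1]$, there is $f\in C[0,1]$ such that for infinitely many $n$, we have\label{ad}
\[
(\forall i)\big(\|B_nf-f\|>\|B_nf_i-f_i\|\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
First of all, for \eqref{aa}$\to$\eqref{ab}, search for $n_0<n_1<\dots$ with $\eps_{n_k}<16^{-k}$. A proper subspace contains no ball, so Theorem \ref{key} applies to $C_k:=Y_{n_k}$. It yields $y$ with $d(y,Y_{n_k})\geq2^k\eps_{n_k}/6$ for infinitely many $k$. The implication \eqref{ab}$\to$\eqref{ac} is trivial.

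\smallskip

Secondly, suppose $\ESC$ fails and let $g$ be a dominant. Let $Y_n$ be spanned by $0$ and the monomials $x^i$ with $i<g(n)$, which can be enumerated uniformly in $n$. For $N>g(n)$, the bounded functional $f\mapsto\sum_{l\leq N}(-1)^l\binom Nlf(l/N)$ vanishes on $Y_n$ but not at $x^N$, so $Y_n$ is proper. Any $f\in C[0,1]$ is given by polynomials $p_n$ with $\|f-p_n\|\leq2^{-n}$. By (D3), we have $\deg p_n<g(n)$, and hence $p_n\in Y_n$, for all large $n$. For the remaining $n$, note that $0\in Y_n$. Thus $d(f,Y_n)=O(2^{-n})$, which proves \eqref{ac}$\to$\eqref{aa}.

\smallskip

Thirdly, for \eqref{aa}$\to$\eqref{ad}, consider the $\Pi^0_1$-formula
\[
\psi(k,m):\equiv\ m>k\ \wedge\ (\forall i)(\|B_mf_i-f_i\|\leq8^{-k}).
\]
By \eqref{bern} and equicontinuity, every $k$ has a witness. Lemma \ref{guess} yields $(m_k)_{k\in\N}$ with $\psi(k,m_k)$ for infinitely many $k$, and we may assume $m_k>k$ throughout. Define $s_0:=0$ and $s_{k+1}:=s_k\pm4^{-k}h_{m_k}$, choosing the sign so that
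\[\textstyle
\big|(B_{m_k}s_{k+1}-s_{k+1})(\frac1{2m_k})\big|\geq4^{-k}.
\]
One of the two signs works because $B_{m_k}h_{m_k}=0$, and we can decide which since all values involved are rational. Let $f:=\lim_ks_k$. As $\|f-s_{k+1}\|\leq4^{-k}/3$ and $B_{m_k}$ has norm at most $1$, we have $\|B_{m_k}f-f\|\geq4^{-k}/3$. This exceeds $8^{-k}$ for $k\geq2$, as required.

\smallskip

Finally, suppose $\ESC$ fails and let $g$ be a dominant. Let $(f_i)_{i\in\N}$ enumerate the functions $2^{-j}h_n$ with $1\leq n<g(j)$. This bounded sequence is equicontinuous. Indeed, for fixed $j_0$, the members with $j>j_0$ have norm below $2^{-j_0}$, and the others have Lipschitz constant at most $2g(j_0)$.

Now fix $f\in C[0,1]$. By \eqref{bern}, its modulus of uniform continuity yields a strictly increasing sequence $(n_j)_{j\in\N}$ of positive integers such that $\|B_nf-f\|<2^{-j}$ for all $n\geq n_j$. By (D3), we have $n_{j+1}<g(j)$ for all large $j$. For such $j$ and $n_j\leq n<n_{j+1}$, the function $2^{-j}h_n$ is some $f_i$, and
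\[
\|B_nf_i-f_i\|=2^{-j}>\|B_nf-f\|.
\]
Hence item \eqref{ad} fails, which proves \eqref{ad}$\to$\eqref{aa}.
\end{proof}

\section{The open mapping theorem among other principles}\label{outside}

\subsection{Atomic models and genericity}
In this section, we locate $\ESC$ relative to the Big Five and to the principles $\AMT$ and $\PG$.

\smallskip

First of all, the connections in the next theorem are essentially known from \cite{CHKS, Con, HSS}. We give proofs for our formulation of $\ESC$, since the amount of induction matters.

\begin{thm}\label{amt}
The system $\RCA_0$ proves $\AMT\to\ESC$, and $\RCA_0+\IS$ proves $\ESC\to\PG$.
\end{thm}
\begin{proof}
For the first part, assume $\AMT$ and suppose $g$ is a dominant. For a binary string or sequence $\sigma$, let $m_r(\sigma)$ be the position of its $r$-th $1$ if there is one, counting both from $0$. Call a string $\sigma$
\begin{itemize}
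\item \emph{successful} if $m_r(\sigma)>2r$ and $m_r(\sigma)\geq g(r)$ for some $r$;
\item \emph{quiet} if for some $r$, we have $m_r(\sigma)>2r$ and the formula $m_r(\sigma)<g(r)$ has not been verified by stage $|\sigma|$;
\item \emph{isolating} if $\sigma1^n$ is quiet for all $n$.
\end{itemize}
Let $T$ be the tree in which each node $\sigma$ has the successor $\sigma1$, and also has the successor $\sigma0$ unless $\sigma$ is quiet. The isolating nodes are those above which $T$ does not split. Successful nodes are isolating.

Conversely, if $\sigma$ is isolating, then some $\sigma1^n$ is successful. Indeed, along $\sigma11\dots$ we have $m_r\leq r+c$, where $c$ is the number of zeros in $\sigma$. So only $r<c$ can satisfy $m_r>2r$. If none of these yields success, the relevant inequalities $m_r<g(r)$ are all verified by some stage, and $\sigma1^n$ is not quiet for large $n$.

Next, for any $l$ there is a finite map assigning an isolating extension in $T$ to each node of length $l$. To see this, choose $s$ such that each non-isolating node $\sigma$ of length $l$ has a non-quiet extension $\sigma1^n$ of length at most $s$. Appending zeros keeps a string non-quiet. Hence $\sigma1^n0^N1$ is a successful node of $T$ for $N=g(s)+s+1$.

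Now consider the theory of unary predicates $U_0,U_1,\dots$ stating that the pattern of truth values $\sigma$ is realised by infinitely many elements if $\sigma\in T$, and by none otherwise. It is complete and has effective quantifier elimination, like the theories used in \cite{HSS}. Any consistent formula is implied by a consistent one that specifies all equalities between its variables, as well as their patterns of some length $l$. Replacing these patterns by their isolating extensions gives an atom. The theory is therefore atomic and has an atomic model.

In this model, search for an element with pattern $1^k$, for each $k$, and let $p_k$ be its path through $T$. Then $p_k$ has an isolating initial segment. So $p_k$ has infinitely many $1$s, and $m_r(p_k)\geq g(r)$ for some $r$ with $m_r(p_k)>2r$. Since $p_k$ starts with $1^k$, we have $r\geq k$. Hence $f(r):=\max_{k\leq r}m_r(p_k)$ contradicts (D3), and $\ESC$ follows by Lemma \ref{dom}.

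\smallskip

For the second part, let $(D_i)_{i\in\N}$ be as in $\PG$. Call a string $\tau$ \emph{good for $k$} if $\sigma\tau$ has an initial segment in $D_i$ for all $\sigma\in2^k$ and $i\leq k$. This is a $\Pi^0_1$-property. Treating the pairs $(\sigma,i)$ one at a time, $\IS$ shows that each $k$ has a good string. By Lemma \ref{guess}, there is $(\tau_k)_{k\in\N}$ such that $\tau_k$ is good for $k$ infinitely often.

Choose $0=n_0<n_1<\dots$ with $k+|\tau_k|\leq n_{j+1}$ for all $k<n_j$. For infinitely many $j$ of some fixed parity, the block $[n_j,n_{j+1})$ contains a $k$ for which $\tau_k$ is good. By Lemma \ref{guess}, we can pick $k_j\in[n_j,n_{j+1})$ for each $j$ of this parity, such that $\tau_{k_j}$ is good for $k_j$ infinitely often. The intervals $[k_j,k_j+|\tau_{k_j}|)$ are pairwise disjoint. Hence some $G\in2^{\N}$ carries each $\tau_{k_j}$ at position $k_j$, and this $G$ meets every $D_i$.
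\end{proof}

Secondly, we have the following source of models in which $\OMT$ fails.

\begin{lem}\label{fails}
Let $\mathcal M$ be an $\omega$-model of $\RCA_0$ and let $Z\in\mathcal M$. If each function in $\mathcal M$ is bounded by a $Z$-computable one, then $\ESC$ fails in $\mathcal M$.
\end{lem}
\begin{proof}
Let $\psi(k,m)$ state that $m>\varphi^Z_e(k)$ for all $e\leq k$ for which this computation halts. This formula is $\Pi^0_1$ and every $k$ has a witness. If $f\leq\varphi^Z_e$, then no $k\geq e$ has a witness $m\leq f(k)$.
\end{proof}

The lemma applies to the model of computable sets. In particular, the operator \eqref{op} yields \emph{a computable compact operator on $\ell^2$ under which every computable vector has a computable preimage}.

\smallskip

Thirdly, we use the following results from \cite{HSS}, all over $\RCA_0$. Both $\PG$ and the stable ascending descending sequence principle $\SADS$ imply $\AMT$, and $\SADS$ follows from Ramsey's theorem for pairs $\RT^2_2$. The principle $\PG$ is $\Pi^1_1$-conservative over $\RCA_0$ and does not imply $\WKL_0$. Moreover, $\AMT$ does not imply $\PG$: the system $\BS+\PG$ proves $\IS$, while $\BS+\AMT$ does not.

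\begin{cor}\label{place}
The following hold for $\OMT$, and hence for every statement in Theorems \ref{main} and \ref{approx}.
\begin{enumerate}
\item It is not provable in $\WKL_0$, even with full induction.
\item Over $\RCA_0$, it is $\Pi^1_1$-conservative and does not imply $\WKL_0$.
\item Over $\RCA_0$, it follows from each of $\AMT$, $\SADS$, and $\RT^2_2$.
\item It is equivalent to $\AMT$ and to $\PG$ over $\RCA_0+\IS$, but does not imply $\PG$ over $\RCA_0$.
\end{enumerate}
\end{cor}
\begin{proof}
By the hyperimmune-free basis theorem, $\WKL_0$ has an $\omega$-model in which every function is bounded by a computable one (\cite{JS} and \cite[VIII.2]{Sim}). Lemma \ref{fails} now yields the first item. The other items follow from Theorems \ref{main} and \ref{amt} and the results just quoted.
\end{proof}

\subsection{The closed graph theorem}
In this section, we separate $\OMT$ from the closed graph theorem, stated for separably closed graphs.

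\begin{princ}[$\CGT$]
Let $G$ be a closed subspace of $X\times Y$ such that each $x\in X$ has exactly one $y\in Y$ with $(x,y)\in G$. There is $c$ such that $\|y\|\leq c\|x\|$ for all $(x,y)\in G$.
\end{princ}

Over $\RCA_0$, this is equivalent to the \emph{bounded inverse theorem}: for any bounded linear bijection $A$, there is $c$ with $\|x\|\leq c\|Ax\|$ for all $x$. For one direction, apply $\CGT$ to the closed span of the pairs $(Av,v)$ with $v$ rational. For the other, regard $G$ as a Banach space and project it onto $X$. Hence $\OMT$ implies $\CGT$.

The textbook proof of the converse passes to the quotient by the kernel of $A$, whose norm need not exist in $\RCA_0$. By the following theorem, no other proof is available either.

\begin{thm}\label{cgt}
In each of the following $\omega$-models, $\CGT$ holds and $\OMT$ fails.
\begin{enumerate}
\item The model of all $Z$-computable sets, for any $Z\subseteq\N$.\label{ca}
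\item Any $\omega$-model of $\WKL_0$ in which every function is bounded by a computable one.\label{cb}
\end{enumerate}
Hence $\CGT$ is strictly weaker than $\OMT$, over $\RCA_0$ and over $\WKL_0$.
\end{thm}
\begin{proof}
The failure of $\OMT$ follows from Lemma \ref{fails} and Theorem \ref{main}. For $\CGT$, let $A:X\to Y$ be a bounded operator in the model that is injective on the points of the model, and suppose no $c$ satisfies $\|x\|\leq c\|Ax\|$ for all $x$. By searching through the rational points and normalising, we can compute from the codes of $A$, $X$, and $Y$ a sequence $(v_s)_{s\in\N}$ with
\[
\|v_s\|=1\quad\text{and}\quad\|Av_s\|\leq4^{-s}.
\]
We show that $A$ is not surjective in the model.

\smallskip

First of all, consider item \eqref{ca}, where `computable' means `$Z$-computable'. We use a finite injury argument to build computable rationals $t_s\in[0,1]$ such that $y:=\sum_st_sAv_s$ has no computable preimage. Put $w_s:=\sum_{r<s}t_rv_r$. Whatever we do, $y$ is computable and $\|y-Aw_s\|\leq2\cdot4^{-s}$.

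Let $(x_e)_{e\in\N}$ list the partial computable sequences of rational points of $X$, where $x_e(m+1)$ is only released once $\|x_e(m+1)-x_e(m)\|<2^{-m-1}$ has been verified. A total $x_e$ represents a point within $2^{-m}$ of $x_e(m)$, and every computable point is so represented. Let $L$ be a norm bound for $A$. We say that $e$ is \emph{discharged} once we have verified, for some $m$ and $s$, that
\[
\|Ax_e(m)-Aw_s\|>L2^{-m}+2\cdot4^{-s}.
\]
A total $x_e$ is eventually discharged if and only if $Ax_e\neq y$.

During the construction, each $e$ carries a \emph{level} $n_e$, first assigned at the end of stage $e$. A level assigned at stage $s$ is always larger than $s$, and exceeds all levels assigned before by at least $4$. At stage $s$, an index $e<s$ \emph{requires attention} if it is not discharged and $x_e(m)$ has been released for all $m\leq\max(n_e+3,s')$. Here $s'$ is the last stage at which $e$ acted, or $0$ if there is none. If no index requires attention, put $t_s=0$. Otherwise, the least such $e$ \emph{acts}, as follows.
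\begin{itemize}
\item If this is the first action of $e$ with its current level $n$, choose $t_s\in\{0,2^{-n}\}$ such that $\|w_{s+1}-x_e(n+3)\|>\frac382^{-n}$. Such a value can be found, as the two candidates for $w_{s+1}$ are $2^{-n}$ apart. For later actions with the same level, put $t_s=0$.
\item In either case, assign new levels to all $e'$ with $e<e'<s$.
\end{itemize}
Note that each level gives rise to at most one non-zero $t_s$.

We claim that every index acts only finitely often. If not, let $e$ be least among those acting infinitely often. Let $n$ be its final level and $s_0$ the stage of its first action with this level. Then $x_e$ is total and never discharged, so $Ax_e=y$. Moreover, $\|w_{s_0+1}-x_e\|>2^{-n-2}$. If $e$ acts at a stage $s\geq s_0$, all later non-zero $t_r$ come from distinct levels assigned at stage $s$ or later. Therefore
\[\textstyle
\sum_{r>s}t_r\leq\min(2^{-s},2^{-n-3}).
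\]
We can search for the stages at which $e$ acts, so $(w_s)_{s\in\N}$ converges at a computable rate to a computable point $w$. Then $Aw=y=Ax_e$, while $\|w-x_e\|>2^{-n-3}$. This contradicts injectivity and proves the claim.

If $x_e$ were total and never discharged, then $e$ would require attention at all large stages, and some index $e'\leq e$ would act infinitely often. Hence $y$ has no computable preimage.

\smallskip

Secondly, consider item \eqref{cb}, and let $Z$ in the model code $A$, $X$, and $Y$. For $\tau\in2^{\N}$, put $y_\tau:=\sum_s\tau(s)2^sAv_s$. As the model satisfies $\WKL_0$, it contains some $\sigma$ that is Martin-L\"of random relative to $Z$. Suppose $y_\sigma$ has a preimage in the model. Its Cauchy sequence, viewed as a sequence of indices of rational points, is bounded by a computable function $f$.

Let $K$ be the class of all $f$-bounded Cauchy sequences with rate $2^{-n}$. The points they represent have norm at most some $N$. Now
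\[
Q:=\{(\tau,x)\in2^{\N}\times K:Ax=y_\tau\}
\]
is a computably bounded $\Pi^0_1(Z)$-class, so its projection $P\subseteq2^{\N}$ is $\Pi^0_1(Z)$. Since $\sigma\in P$, the class $P$ has positive measure. Approximating $P$ in measure by a clopen set, we see that for all large $s$, it has two members that differ exactly at $s$.

Fix such an $s$ with $2^s>2N$. The pairs of members $(\tau,x),(\tau',x')$ of $Q$ with $\tau$ and $\tau'$ differing exactly at $s$ form a non-empty, computably bounded $\Pi^0_1(Z)$-class. By $\WKL_0$, one such pair lies in the model. Then $A(x-x')=\pm2^sAv_s$, and injectivity gives $2^s=\|x-x'\|\leq2N$, a contradiction. Hence $y_\sigma$ has no preimage in the model.
\end{proof}

We finish with a remark on higher-order RM.

\begin{rem}[Second-order-ish objects]\rm
In Kohlenbach's base theory $\RCA_0^\omega$ (\cite{Koh}), a bounded linear operator given as a third-order functional has a code, namely its restriction to the rational points. Conversely, every code defines such a functional. Theorem \ref{main} therefore holds over $\RCA_0^\omega$ for third-order operators as well.

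The theorems in this paper thus concern second-order-ish objects in the sense of \cite{San}. As the discussion there suggests, they are provable in one of the Big Five, namely $\ACA_0$, unlike the third-order Baire category theorem. By Corollary \ref{place}, they are nevertheless equivalent to none of the Big Five. Being determined by countable data does not guarantee a place in that classification.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} S.~N. Bernstein, \emph{Sur le probl\`eme inverse de la th\'eorie de la meilleure approximation des fonctions continues}, C. R. Acad. Sci. Paris \textbf{206} (1938), 1520--1523.

\bibitem{BG} V. Brattka and G. Gherardi, \emph{Effective choice and boundedness principles in computable analysis}, Bull. Symb. Log. \textbf{17} (2011), 73--117.

\bibitem{BS} D.~K. Brown and S.~G. Simpson, \emph{The Baire category theorem in weak subsystems of second-order arithmetic}, J. Symb. Log. \textbf{58} (1993), 557--578.

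\bibitem{Con} C.~J. Conidis, \emph{Classifying model-theoretic properties}, J. Symb. Log. \textbf{73} (2008), 885--905.

\bibitem{CHKS} B.~F. Csima, D.~R. Hirschfeldt, J.~F. Knight, and R.~I. Soare, \emph{Bounding prime models}, J. Symb. Log. \textbf{69} (2004), 1117--1142.

\bibitem{FPU} A. Freund, N. Pischke, and P. Uftring, \emph{Avoiding logical strength in real analysis}, arXiv:2605.15151 (2026).

\bibitem{FS} H. Friedman and S.~G. Simpson, \emph{Issues and problems in reverse mathematics}, Computability theory and its applications, Contemp. Math. \textbf{257}, AMS, 2000, pp.~127--144.

\bibitem{GR} E. Gruner and J. Reimann, \emph{A Baire category approach to Besicovitch's theorem and measure regularity}, arXiv:2602.00940 (2026).

\bibitem{HSS} D.~R. Hirschfeldt, R.~A. Shore, and T.~A. Slaman, \emph{The atomic model theorem and type omitting}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5805--5837.

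\bibitem{JS} C.~G. Jockusch and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{Koh} U. Kohlenbach, \emph{Higher order reverse mathematics}, Reverse mathematics 2001, Lect. Notes Log. \textbf{21}, ASL, 2005, pp.~281--295.

\bibitem{Mar} D.~A. Martin, \emph{Classes of recursively enumerable sets and degrees of unsolvability}, Z. Math. Logik Grundlagen Math. \textbf{12} (1966), 295--310.

\bibitem{Mon} A. Montalb\'an, \emph{Open questions in reverse mathematics}, Bull. Symb. Log. \textbf{17} (2011), 431--454.

\bibitem{MS} M.~E. Mytilinaios and T.~A. Slaman, \emph{On a question of Brown and Simpson}, Computability, enumerability, unsolvability, London Math. Soc. Lecture Note Ser. \textbf{224}, CUP, 1996, pp.~205--218.

\bibitem{San} S. Sanders, \emph{Approximation theorems throughout Reverse Mathematics}, arXiv preprint (November 2023).

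\bibitem{SanBCT} S. Sanders, \emph{Big in Reverse Mathematics: measure and category}, J. Symb. Log., doi:10.1017/jsl.2023.65 (2023).

\bibitem{ST} S. Sanders and D. Taranovsky, \emph{Numerical choice, Riemann integration, and Reverse Mathematics}, arXiv:2606.01420 (2026).

\bibitem{Sha} H.~S. Shapiro, \emph{Some negative theorems of approximation theory}, Michigan Math. J. \textbf{11} (1964), 211--217.

\bibitem{Sim} S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Perspectives in Logic, CUP, 2009.

\bibitem{Sok} A.~D. Sokal, \emph{A really simple elementary proof of the uniform boundedness theorem}, Amer. Math. Monthly \textbf{118} (2011), 450--452.

\end{thebibliography}
\end{document}
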